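\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Irreversible drift and escape of shifted states]
{Irreversible drift and escape of shifted states on balanced star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cubic nonlinear Schr\"odinger (NLS) equation on a balanced star graph has a family of shifted states, which are spectrally stable when their peak lies on the incoming edge. Perturbations with sufficiently positive momentum are known to move such a state towards the vertex. We study arbitrary small perturbations in the energy space. We prove that, within any fixed distance from the vertex, the shift is a concave function of time up to a small error that is uniform in time. As a consequence, every perturbation that breaks the symmetry between the outgoing edges carries the wave through the vertex in forward or backward time, and every real one does so in both. We also find, to leading order, the momentum threshold between drift to the vertex and escape to infinity. Close to the vertex it is determined by an internal mode, through an explicit Newton equation. Farther away it is quadratic in the perturbation.
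\end{abstract}

\maketitle

\section{Introduction}

Conservation of energy and mass can keep a solution of a Hamiltonian PDE close to a family of solitary waves \cite{W86}, but it does not tell how the solution moves along the family. If the energy varies along the family, the motion obeys an effective Newton equation, as for a soliton near a weak defect \cite{HZ}. If the energy is constant along a family that is not generated by a symmetry, the only force on the wave comes from the perturbation itself. This force is quadratically small and may act over arbitrarily long times.

This paper concerns such a family for the NLS equation on a metric graph. Standing waves on graphs are reviewed in \cite{KNP}. Less is known about moving waves. Fast solitons split at the vertex of a star graph \cite{ACFN}. Slow solitons that start far from the vertices are confined to their half-line on a large class of graphs with the standard Kirchhoff conditions \cite{CN}.

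On a {\em balanced star graph} \cite{SM}, solutions that are symmetric on the outgoing edges solve the NLS equation on the line. The translates of the soliton give the {\em shifted states} $\Phi(\cdot;a)$. Kairzhan and Pelinovsky \cite{KP2} proved that these states are spectrally stable for $a>0$ and unstable for $a<0$, and that the momentum $P$ is nondecreasing in time. They conjectured that the stable states drift to the vertex under symmetry-breaking perturbations.

The closest earlier result is due to Kairzhan, Pelinovsky, and Goodman \cite{KPG}. For perturbations of size $\delta$ with $P\geq c\delta$, they proved that $a$ decreases to any prescribed positive value. In a separate theorem, following \cite{KP1}, they proved that the state with $a=0$ is unstable. They observed the drift numerically for some data with $P\leq 0$ and asked whether a wave that initially recedes from the vertex can avoid it. The hypothesis $P\geq c\delta$ means that the wave already moves towards the vertex, and it allows symmetric data. The effect of symmetry breaking becomes decisive when this hypothesis fails.

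We remove the hypothesis on the momentum and follow the solution through the vertex. Our main result is that {\em every small symmetry-breaking perturbation drives the wave through the vertex in at least one direction of time}. The direction cannot be prescribed, since some waves escape to infinity. We answer the question of \cite{KPG} by {\em computing the threshold between drift and escape to leading order}.

The momentum is not suited to this purpose, because part of it is carried by radiation. We use instead the velocity given by the Zakharov--Shabat eigenvalue \cite{ZS} of the symmetric part of the solution. Scattering data are classical tools in soliton perturbation theory \cite{KN} and were used for stability in $L^2$ in \cite{MP,KT}. The main new estimate is an observability inequality for the asymmetric part, which is uniform in the length of the time interval. Its proof uses a version of the global relation of the Fokas method \cite{FIS} for the difference of two solutions.

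Section \ref{sec-main} states the results and Section \ref{sec-linear} treats the linearized problem. Irreversibility of the drift is proved in Section \ref{sec-drift}, and the thresholds are obtained in Section \ref{sec-threshold}. Section \ref{sec-conclusion} lists what remains open.

\section{Main results}
\label{sec-main}

Let $\Gamma$ consist of one incoming edge $\R^-$ and $N-1\geq2$ outgoing edges $\R^+$. The graph is balanced if its positive weights satisfy $\alpha_1^{-2}=\sum_{j=2}^N\alpha_j^{-2}$. After rescaling the unknown, we assume that $\alpha_1=1$. Then
$$
\E h:=\sum_{j=2}^N\alpha_j^{-2}h_j
$$
is an average over the outgoing edges. The space $H^1_\Gamma$ consists of all $\Psi=(\psi_1,\dots,\psi_N)\in H^1(\Gamma)$ for which $\alpha_j\psi_j(0)$ is independent of $j$. The domain $H^2_\Gamma$ of the Laplacian consists of all $\Psi\in H^2(\Gamma)\cap H^1_\Gamma$ with $\psi_1'(0)=\sum_{j\geq2}\alpha_j^{-1}\psi_j'(0)$. The equation
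\begin{equation}\label{nls}
i\Psi_t+\Delta\Psi+2\alpha^2|\Psi|^2\Psi=0
\end{equation}
is globally well-posed in $H^1_\Gamma$ and preserves $H^2_\Gamma$, see \cite{KP2}. It conserves the energy $E=\|\Psi'\|^2-\|\alpha^{1/2}\Psi\|_{L^4}^4$ and the mass $Q=\|\Psi\|^2$. Norms without a subscript are $L^2$ norms. The momentum is $P(\Psi)=\im\int_\Gamma\Psi'\overline\Psi\,dx$. The shifted states are the critical points of $\Lambda:=E+Q$ given by
$$
\Phi(\cdot;a)=(\alpha_j^{-1}\phi_a)_{1\leq j\leq N},\qquad \phi_a(x)=\phi(x+a),\qquad \phi=\sech .
$$

We split $\Psi$ into a {\em symmetric part} $u\in H^1(\R)$ and an {\em asymmetric part} $v=(v_2,\dots,v_N)$. With $u_j:=\alpha_j\psi_j$, put
$$
u=u_1\ \text{ on }\R^-,\qquad u=\E u_j\ \text{ on }\R^+,\qquad v_j=u_j-u\in H^1_0(\R^+).
$$
Thus $\E v=0$. With the convention $|v|^2=\E|v_j|^2$, the splitting is orthogonal in $L^2$ and in $H^1$. We say that $\Psi$ {\em breaks the symmetry} if $v\neq0$. Throughout, the initial datum satisfies
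\begin{equation}\label{ball}
\Psi_0\in H^1_\Gamma,\qquad \|\Psi_0-\Phi(\cdot;a_0)\|_{H^1(\Gamma)}\leq\delta,
\end{equation}
and its two parts are denoted by $u_0$ and $v_0$. We write $a^+=\max(a,0)$.

\begin{theorem}\label{thm1}
Fix $0<a_0<a_1$. There are $\delta_0,c,C>0$ with the following property. For every $\delta\in(0,\delta_0]$ and every $\Psi_0$ satisfying \eqref{ball}, there exist $-\infty\leq T_-<0<T_+\leq\infty$ and $C^1$ functions $a,\theta$ on $[T_-,T_+]\cap\R$ such that $|a(0)-a_0|\leq C\delta$ and
\begin{equation}\label{tube}
\|\Psi(t)-e^{i\theta(t)}\Phi(\cdot;a(t))\|_{H^1(\Gamma)}\leq\frac{C\delta}{\sqrt{\delta^{2/3}+\min(a^+(t),1)}}\leq C\delta^{2/3}.
\end{equation}
Here $a>-\delta^{2/3}$ on $(T_-,T_+)$ and $a=-\delta^{2/3}$ at each finite endpoint. Moreover:
\begin{itemize}
\item[(i)] On every time interval on which $a\leq a_1$, the function $a$ differs from a concave function by at most $C\delta$. One has $T_+<\infty$ if and only if $a(t)<a_0-C\delta$ for some $t>0$.
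\item[(ii)] If $\Psi_0$ breaks the symmetry, then at least one of $T_\pm$ is finite. If in addition $\Psi_0$ is real, then both are finite.
\item[(iii)] If $P(\Psi_0)\geq C\delta^2$, then $T_+<\infty$ and $\dot a\leq-\frac12P(\Psi_0)$ on $[0,T_+]$. On the other hand, for each $\delta$ there is a datum \eqref{ball} with $P(\Psi_0)\geq c\delta^2$ for which $\dot a$ is a positive constant.
\end{itemize}
\end{theorem}

We say that the solution {\em drifts} if $T_+<\infty$, and that it {\em escapes} if $T_+=\infty$ and $\liminf_{t\to\infty}\dot a(t)>0$. We denote by $T\in(0,\infty]$ the first positive time at which $a=0$.

\begin{remark}
The value $a(t)$ is a continuous function of $\Psi(t)$ and does not depend on $\delta$. By (i), drift is an open condition on $\Psi_0$. Applying (i) with $\delta=\delta_0$ shows that a drifting solution reaches the fixed value $a=-\delta_0^{2/3}$ in the spectrally unstable range, however close to $\Phi(\cdot;a_0)$ it starts.

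Real data have $P=0$, so (ii) covers small eigenfunction perturbations of the kind simulated in \cite{KPG}. The drift theorem in the preprint version of \cite{KPG} is stated for $P(\Psi_0)>0$, while its proof uses $P(\Psi_0)\geq c\delta$. By (iii), a quantitative lower bound is needed there, and its optimal order is $\delta^2$.
\end{remark}

To decide what happens in forward time, we linearize the equation for $v$. Let
$$
L_+(a)=-\partial_x^2+1-6\phi_a^2,\qquad L_-(a)=-\partial_x^2+1-2\phi_a^2
$$
on $\R^+$ with the Dirichlet condition, and let $\mathcal L_aw=L_+(a)\re w+iL_-(a)\im w$. The equation $iw_t=\mathcal L_aw$ generates a real-linear group $U_a(t)$ on $L^2$ and on $H^1_0$, which acts on each component separately. It preserves the first of the two quadratic forms
\begin{align*}
B_a(w)&=\E\big[\langle L_+(a)\re w_j,\re w_j\rangle+\langle L_-(a)\im w_j,\im w_j\rangle\big],\\
F_a(w)&=\partial_aB_a(w)=-\E\int_0^\infty(\phi_a^2)'\big[6(\re w_j)^2+2(\im w_j)^2\big]dx .
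\end{align*}
Note that $F_a(w)>0$ if $a\geq0$ and $w\neq0$. This form is the force exerted on the wave.

Define $a_\dagger\approx0.4685$ by $\tanh a_\dagger=(\sqrt{10}-\sqrt2)/4$. With $\mathsf t=\tanh a$, put
\begin{equation}\label{Omega}
\gamma(a)=1-\mathsf t^2-\mathsf t\sqrt{4-3\mathsf t^2},\qquad
\Omega(a)=\begin{cases}\sqrt{1-\gamma(a)^2},&0\leq a<a_\dagger,\\ 1,&a\geq a_\dagger.\end{cases}
\end{equation}
For $a\geq 0$ the function $\gamma$ has the sign of $a_\dagger-a$. Hence $\Omega'$ is locally Lipschitz on $(0,\infty)$. By Lemma \ref{lem-spectrum} below, for $0<a<a_\dagger$ there is an {\em internal mode}, that is, a real pair $(p_a,q_a)$, unique up to sign, with
\begin{equation}\label{mode}
L_+(a)p_a=\Omega(a)q_a,\qquad L_-(a)q_a=\Omega(a)p_a,\qquad\langle p_a,q_a\rangle=1.
\end{equation}
Its action is
$$
I_a(w)=\E\big[\langle\re w_j,q_a\rangle^2+\langle\im w_j,p_a\rangle^2\big].
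$$
We set $I_a=0$ for $a\geq a_\dagger$.

\begin{theorem}\label{thm2}
Fix $a_0>0$ and $\eta>0$, and let $\delta$ be sufficiently small. For any $\Psi_0$ satisfying \eqref{ball}, put
$$
P_0=P(\Psi_0),\qquad I_*=I_{a_0}(v_0),\qquad P_*=-\sqrt{2I_*\,(1-\Omega(a_0))}.
$$
\begin{itemize}
\item[(i)] If $P_0\geq P_*+\eta\delta$, the solution drifts. If also $a_0<a_\dagger$, then the solution of
\begin{equation}\label{newton}
\ddot A=-I_*\,\Omega'(A),\qquad A(0)=a_0,\quad\dot A(0)=-P_0
\end{equation}
reaches zero at a finite time $T_A$. One has $|T-T_A|\leq\eta/\delta$, and $|a-A|\leq\eta$ on $[0,\min(T,T_A)]$.
\item[(ii)] If $P_0\leq P_*-\eta\delta$, the solution escapes, and $|\dot a(t)-\sqrt{P_0^2-P_*^2}|\leq\eta\delta$ for all large $t$.
\end{itemize}
\end{theorem}

For $a_0>a_\dagger$ we have $P_*=0$, and the threshold appears at the next order. Let $V(u)$ be the velocity of the soliton contained in $u$, which is defined in Section \ref{sec-step1}. It satisfies $V(\phi_{a_0})=0$ and $V(u_0)=P(\Psi_0)+O(\delta^2)$. Put
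$$
J_\infty(g)=\int_0^\infty F_{a_0}(U_{a_0}(t)g)\,dt ,
$$
so that $J_\infty(g)\in(0,\infty]$ for $g\neq0$.

\begin{theorem}\label{thm3}
Fix $a_0>0$. Consider a family of data \eqref{ball} such that $\delta^{-2}V(u_0)\to\beta\in\R$ and $\delta^{-1}v_0\to g$ in $L^2$ as $\delta\to0$.
\begin{itemize}
\item[(i)] If $\beta+J_\infty(g)>0$, the solution drifts for all small $\delta$, and
$$
\limsup_{\delta\to0}\delta^2T\leq\frac{a_0}{\beta+J_\infty(g)}.
$$
\item[(ii)] Let $a_0>a_\dagger$. Then $J_\infty(g)\leq C\|g\|^2$. If $\beta+J_\infty(g)<0$, the solution escapes for all small $\delta$, and $\dot a(t)=\delta^2(|\beta+J_\infty(g)|+o(1))$ uniformly for $t\geq\delta^{-5/2}$.
\end{itemize}
Furthermore, if $a_0>a_\dagger$ and $\delta$ is small, every datum \eqref{ball} with $P(\Psi_0)\leq-C\delta^2$ escapes.
\end{theorem}

In particular, if $f\neq0$ has zero symmetric part, then $\Phi(\cdot;a_0)+\epsilon f$ drifts for all small $\epsilon\neq0$, whatever the sign of its momentum.

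\section{Linear estimates}
\label{sec-linear}

\subsection{Coercivity and the internal mode}

\begin{lemma}\label{lem-coercive}
There is $c>0$ such that, for all $a\geq0$ and $w\in H^1_0$,
$$
B_a(w)\geq\|\im w\|^2,\qquad B_a(w)+F_a(w)\geq c\|w\|_{H^1}^2,\qquad B_a(w)\geq c\min(a,1)\|w\|^2_{H^1}.
$$
\end{lemma}

\begin{proof}
On the line, $\phi$ is the only bound state of $L_-(0)$, and $\phi'$ is the lowest odd eigenfunction of $L_+(0)$. Hence $L_-(0)\geq1$ and $L_+(0)\geq0$ on $H^1_0(\R^+)$. The first bound follows since $\phi_a\leq\phi$ on $\R^+$.

For the second bound we start from
\begin{equation}\label{garding}
\|w\|_{H^1}^2\leq B_a(w)+6\int_0^\infty\phi_a^2|w|^2dx .
\end{equation}
We then use $\int_0^{1/4}|w|^2dx\leq\frac1{32}\|w'\|^2$, and $\phi_a^2\leq C|(\phi_a^2)'|$ for $x\geq\frac14$. The second bound says that $\partial_a(e^aB_a(w))\geq ce^a\|w\|_{H^1}^2$, and integration in $a$ gives the third.
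\end{proof}

The spectral problem for $iw_t=\mathcal L_aw$, written for the pair $(w,\overline w)$, is
\begin{equation}\label{spec}
-f_1''+k_1^2f_1=\phi_a^2(4f_1+2f_2),\qquad -f_2''+k_2^2f_2=\phi_a^2(2f_1+4f_2),
\end{equation}
where $k_1^2=1-\nu$, $k_2^2=1+\nu$, and $\re k_{1,2}\geq0$. We call a solution {\em outgoing} if it is bounded on $\R^+$ and $f_l'+k_lf_l\to0$ as $x\to+\infty$ for $l=1,2$. Solutions in $L^2(\R^+)$ are outgoing.

\begin{lemma}\label{lem-spectrum}
Let $a>0$.
\begin{itemize}
\item[(a)] System \eqref{spec} has a nonzero outgoing solution vanishing at $x=0$ if and only if $a\leq a_\dagger$ and $\nu=\pm\Omega(a)$. This solution is unique up to a factor, and it belongs to $L^2(\R^+)$ if and only if $a<a_\dagger$.
\item[(b)] For $a<a_\dagger$, the pair \eqref{mode} is smooth in $a$, decays exponentially together with its derivatives in $a$, and
\begin{equation}\label{HF}
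2\Omega'(a)=\langle(\partial_aL_+)p_a,p_a\rangle+\langle(\partial_aL_-)q_a,q_a\rangle>0 .
\end{equation}
\item[(c)] For real $\nu\neq0$, system \eqref{spec} has no nonzero solution in $L^2(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
The potential decays exponentially, so \eqref{spec} has a basis of solutions asymptotic to the free ones at $+\infty$. The outgoing solutions therefore form a two-dimensional space. With $y=x+a$, it is spanned by Kaup's solutions \cite{Kaup}, which can be checked by substitution:
\begin{equation}\label{kaup}
e^{-k_1y}\big((k_1+\tanh y)^2,\,-\sech^2y\big),\qquad e^{-k_2y}\big(-\sech^2y,\,(k_2+\tanh y)^2\big).
\end{equation}
Neither solution vanishes at $x=0$. A nontrivial combination does so if and only if
$$
(k_1+\mathsf t)(k_2+\mathsf t)=\pm(1-\mathsf t^2).
$$
Put $\sigma=k_1+k_2$. From $k_1^2+k_2^2=2$ we get $\re\sigma>0$ and $k_1k_2=\sigma^2/2-1$. The lower sign gives $\sigma(\sigma+2\mathsf t)=0$, which is impossible. The upper sign gives $\sigma=\sqrt{4-3\mathsf t^2}-\mathsf t\in(0,2)$. Then $(k_1-k_2)^2=4-\sigma^2>0$, so $k_1$ and $k_2$ are real, and $k_1k_2=\gamma(a)$. They are both nonnegative exactly when $a\leq a_\dagger$, and then $\nu^2=1-\gamma(a)^2$. One of them vanishes exactly when $a=a_\dagger$. This proves (a).

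For (b), take the real solution with $\nu=\Omega(a)$ and let $(p_a,q_a)$ be a multiple of $(f_1+f_2,f_1-f_2)$. The normalization is possible because $\Omega\langle p_a,q_a\rangle=\langle L_+p_a,p_a\rangle>0$. To get \eqref{HF}, differentiate the two equations in \eqref{mode} in $a$, pair them with $p_a$ and $q_a$, and add.

For (c), a solution in $L^2(\R)$ is a combination of those solutions \eqref{kaup} for which $k_l>0$. Since $k_l\neq1$ and $k_1\neq k_2$, these grow at $-\infty$ at different rates.
\end{proof}

By Lemma \ref{lem-coercive}, for $a>0$ the complexification of $U_a(t)$ is a unitary group on $H^1_0$ with the norm $B_a^{1/2}$. By Lemma \ref{lem-spectrum}, the projection onto its point spectrum is
$$
\Pi_aw=\langle\re w,q_a\rangle p_a+i\langle\im w,p_a\rangle q_a\quad(a<a_\dagger),\qquad\Pi_a=0\quad(a\geq a_\dagger).
$$
Multiplication by $e^{-\kappa x}$, $\kappa>0$, is compact from $H^1_0$ to $L^2$. The operator-norm form of the RAGE theorem \cite[Theorem 5.8]{CFKS} therefore gives
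\begin{equation}\label{rage}
\lim_{L\to\infty}\ \sup_{\|w\|_{H^1}\leq1}\ \frac1L\int_0^L\|e^{-\kappa x}U_a(t)(1-\Pi_a)w\|^2dt=0 .
\end{equation}

\subsection{Local decay for $a>a_\dagger$}

Let $S(t)=e^{it\partial_x^2}$ on $\R^+$ with the Dirichlet condition, and let $\chi=e^{-x/4}$. The kernel of $S(t)$ is bounded by $C\min(|t|^{-1/2},|t|^{-3/2}xy)$, so
\begin{equation}\label{decay}
\|\chi S(t)\chi\|_{L^2\to L^2}\leq C(1+|t|)^{-3/2}.
\end{equation}
For $h=S(t)g+\int_0^tS(t-s)(\chi h_1+h_2)(s)\,ds$ we have, on any interval $[0,t_1]$,
\begin{equation}\label{strichartz}
\|\chi h\|_{L^2_tL^2_x}+\|h\|_{L^4_tL^\infty_x}\leq C\big(\|g\|+\|h_1\|_{L^2_tL^2_x}+\|h_2\|_{L^{4/3}_tL^1_x}\big).
\end{equation}
Indeed, the homogeneous estimates and the two diagonal Duhamel estimates follow from the kernel bounds by the $TT^*$ argument. The two mixed estimates follow from the Christ--Kiselev lemma \cite{CK}, since $4/3<2<4$.

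On $X=L^2(0,t_1;L^2(\R^+))$ define
$$
(\mathcal Ky)(t)=i\int_0^te^{-i(t-s)}\chi S(t-s)\chi\,y(s)\,ds,\qquad M_ay=\chi^{-2}\phi_a^2\,(4y+2\overline y).
$$

\begin{lemma}\label{lem-volterra}
Let $s_0>a_\dagger$. There are $C,\epsilon>0$ such that, for all $t_1>0$ and all $a:[0,t_1]\to[s_0,\infty)$ with $|\dot a|\leq\epsilon$,
$$
\|y\|_X\leq C\|y-\mathcal KM_{a(\cdot)}y\|_X,\qquad y\in X.
$$
\end{lemma}

\begin{proof}
First let $a$ be constant. We regard $1-\mathcal KM_a$ as a complex-linear operator on pairs $(y,\overline y)$ and apply the transform $\int_0^\infty e^{i\nu t}(\cdot)\,dt$ with $\im\nu\geq0$. The resulting symbol is
$$
1-\begin{pmatrix}\chi R_{k_1}\chi&0\\0&\chi R_{k_2}\chi\end{pmatrix}\chi^{-2}\phi_a^2\begin{pmatrix}4&2\\2&4\end{pmatrix},\qquad R_k(x,x')=\frac12\int_{|x-x'|}^{x+x'}e^{-ks}ds .
$$
We have $|R_k(x,x')|\leq\min(x,x',|k|^{-1})$. Hence the symbol is the identity plus a Hilbert--Schmidt operator, which is continuous in $(\nu,a)$, holomorphic for $\im\nu>0$, and tends to zero as $|\nu|+a\to\infty$. A null vector would be $\chi$ times an outgoing solution of \eqref{spec} vanishing at $0$, which Lemma \ref{lem-spectrum} excludes. By the Fredholm alternative and compactness, the inverse symbol is bounded uniformly for $\im\nu\geq0$ and $a\geq s_0$. By the Paley--Wiener theorem it defines a bounded causal operator. This gives the estimate for every $t_1$.

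For variable $a$, take $\zeta\in C_c^\infty(-1,1)$ such that the functions $\zeta_k=\zeta(t/L-k)$ satisfy $\sum_k\zeta_k^2=1$. Let $s_k$ be a value of $a$ on the support of $\zeta_k$. With $M=M_{a(\cdot)}$,
$$
(1-\mathcal KM_{s_k})\zeta_ky=\zeta_k(1-\mathcal KM)y+[\zeta_k,\mathcal K]My+\mathcal K(M-M_{s_k})\zeta_ky .
$$
We have $(\sum_k|\zeta_k(t)-\zeta_k(s)|^2)^{1/2}\leq C\min(1,|t-s|/L)$. By \eqref{decay} and Young's inequality, the last two terms have norm at most $C(L^{-1/2}+\epsilon L)\|y\|_X$ in $\ell^2_kX$. Apply the constant-coefficient estimate, sum in $k$, and choose first $L$ large and then $\epsilon$ small.
\end{proof}

\section{Irreversible drift of the shifted states}
\label{sec-drift}

We prove Theorem \ref{thm1} in four steps. We define the modulation parameters, bound the remainder up to the vertex, show that the velocity is almost monotone, and compare the velocity with $-\dot a$.

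With $n(z)=2|z|^2z$, equation \eqref{nls} is equivalent to the system
\begin{align}
&iu_t+u_{xx}+n(u)+G=0\ \text{ on }\R,\qquad G:=\mathbf 1_{x>0}\big(\E n(u+v_j)-n(u)\big),\label{eq-u}\\
&i\partial_tv_j+\partial_x^2v_j+n(u+v_j)-\E n(u+v_k)=0\ \text{ on }\R^+,\qquad v_j(t,0)=0.\label{eq-v}
\end{align}

\subsection{Step 1: Modulation by scattering data}
\label{sec-step1}

The NLS equation on the line is the compatibility condition for $\psi_x=\mathsf X\psi$ and $\psi_t=\mathsf Y\psi$, where
$$
\mathsf X=\begin{pmatrix}\lambda/2&u\\-\overline u&-\lambda/2\end{pmatrix},\qquad
\mathsf Y=i\begin{pmatrix}\lambda^2/2+|u|^2&u_x+\lambda u\\ \overline u_x-\lambda\overline u&-\lambda^2/2-|u|^2\end{pmatrix}.
$$
For $u\in L^2$ and $\re\lambda>0$, the Jost solutions are $\psi^\pm=e^{\mp\lambda x/2}m^\pm$, with $m^-(-\infty)=(1,0)$ and $m^+(+\infty)=(0,1)$. Eliminating $m_2^-$ gives a Volterra equation for $m_1^-$. Its kernel is bounded by $|u(z)|\int_z^\infty e^{-(y-z)\re\lambda}|u(y)|dy$, whose integral in $z$ is at most $\|u\|^2/\re\lambda$. The same applies to $m^+$. Hence $m^\pm\in L^\infty$ are holomorphic in $\lambda$ and real-analytic in $u\in L^2$, with bounded derivatives as long as $\|u\|$ and $1/\re\lambda$ are bounded. The value $m^+(x)$ depends only on $u|_{(x,\infty)}$, and $m^-(x)$ only on $u|_{(-\infty,x)}$.

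For an $H^2$ solution of the NLS equation on the line,
\begin{equation}\label{jost-t}
\partial_tm^\pm=(\mathsf Y\pm i\lambda^2/2)\,m^\pm .
\end{equation}
Indeed, the difference of the two sides solves the same equation in $x$ as $m^\pm$ and vanishes at $\pm\infty$. For $m^+$ this argument also works on $\R^+$. By approximation of the data, \eqref{jost-t} holds in the sense of distributions for $H^1$ solutions on the line and, with the upper sign, for the components $u_2,\dots,u_N$ of a solution of \eqref{nls}.

For $u=\phi$ one finds $m^-=(\lambda+1)^{-1}(\lambda-\tanh x,-\sech x)$. Hence $\det(\psi^-,\psi^+)=\frac{\lambda-1}{\lambda+1}$, and at $\lambda=1$,
\begin{equation}\label{eigf}
\psi^-=-\psi^+=\tfrac12\sech x\,(e^{-x/2},-e^{x/2}).
\end{equation}
Let $\mathcal T$ be a small uniform $L^2$ neighborhood of $\{e^{i\vartheta}\phi_s:\vartheta,s\in\R\}$. The Wronskian is invariant under translations and phase rotations of $u$. For $u\in\mathcal T$ it therefore has exactly one zero $\lambda=\lambda(u)$ in $|\lambda-1|<\frac14$, at which $\psi^-=b\,\psi^+$. We define $V(u)\in\R$, $a(u)\in\R$, $\theta(u)\in\R/2\pi\mathbb Z$, and $r$ by
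$$
V=2\im\lambda,\qquad b=-e^{-i\theta-\lambda a},\qquad u=e^{i\theta}(\phi_a+r).
$$
Replacing $u$ by $e^{i\vartheta}u(\cdot+s)$ changes $(\lambda,a,\theta)$ into $(\lambda,a+s,\theta+\vartheta)$. Replacing $u$ by $\overline u$ changes it into $(\overline\lambda,a,-\theta)$.

\begin{lemma}\label{lem-ZS}
The functions $\lambda,a,\theta$ are smooth on $\mathcal T$ and have bounded differentials. If $\|u-e^{i\vartheta}\phi_s\|_{H^1}=\epsilon$ is small, then $|\lambda-1|+|a-s|+|\theta-\vartheta|+\|r\|_{H^1}\leq C\epsilon$. Moreover,
\begin{equation}\label{dlambda}
\Big|d\lambda(u)[e^{i\theta}h]-\int_\R(\phi_a\re h-i\phi_a'\im h)\,dx\Big|\leq C\|r\|\int_\R e^{-|x+a|/2}|h|\,dx .
\end{equation}
Along solutions of the NLS equation on the line, $\dot\lambda=0$, $\dot a=-V$, and $\dot\theta=|\lambda|^2$.
\end{lemma}

\begin{proof}
By the symmetries it suffices to work near $\phi$, where the first two claims follow from the implicit function theorem. Let $\psi=\psi^-$ be the eigenfunction, and let a tilde denote the variation in the direction $h$. Then
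$$
(\tilde\psi_1\psi_2-\tilde\psi_2\psi_1)'=\tilde\lambda\psi_1\psi_2+h\psi_2^2+\overline h\psi_1^2,
\qquad\text{so}\qquad
\tilde\lambda=-\frac{\int(h\psi_2^2+\overline h\psi_1^2)\,dx}{\int\psi_1\psi_2\,dx}.
$$
At $u=\phi$, formula \eqref{eigf} gives the main term in \eqref{dlambda}. Write $\psi=e^{\lambda x/2}m^-$ for $x\leq0$ and $\psi=be^{-\lambda x/2}m^+$ for $x\geq0$. This shows that the products $\psi_k\psi_l$ change by at most $C\|r\|e^{-|x|/2}$ when $\phi$ is replaced by $\phi+r$, which proves \eqref{dlambda}. Finally, \eqref{jost-t} shows that the Wronskian is conserved and that $\dot b=-i\lambda^2b$. This is the last claim.
\end{proof}

We apply these definitions to the symmetric part $u(t)$ of the solution. By \eqref{dlambda}, $V$ and $P$ have the same differential at $\phi_{a_0}$. Since $P(\Psi)=P(u)+\E P(v_j)$, we get
\begin{equation}\label{initial}
V(0)=P(\Psi_0)+O(\delta^2),\qquad|a(0)-a_0|+|\theta(0)|\leq C\delta .
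\end{equation}
Put $w=e^{-i\theta}v$ and $\ell=\delta^{2/3}$, and introduce the functions of time
$$
\rho=\|r\|_{H^1}+\|w\|_{H^1},\quad\mu=\|w\|,\quad D_\kappa=\|e^{-\kappa x}w\|^2,\quad B=B_{a^+}(w),\quad F=F_{a^+}(w).
$$
Equation \eqref{eq-v} becomes
\begin{equation}\label{eq-w}
iw_t=\mathcal L_aw+(\dot\theta-1)w-\mathcal R,\qquad|\mathcal R|\leq C(\phi_a+|r|+|w|)(|r|+|w|)|w| .
\end{equation}

By Duhamel's formula for \eqref{eq-u}, $u(t+s)$ differs from the unforced NLS evolution of $u(t)$ by $isG(t)+o(s)$ in $L^2$. Hence $\lambda,a,\theta$ are $C^1$ in time. Their derivatives are those in Lemma \ref{lem-ZS} plus their differentials applied to $iG$. We have
$$
e^{-i\theta}G=\phi_a\E(4|w_j|^2+2w_j^2)+O\big((|r|+|w|)|w|^2\big)\quad\text{on }\R^+ .
$$
Therefore, as long as $\rho$ is small and $a\geq-\ell$,
\begin{gather}
|\dot V-F|\leq C(\rho+\ell)D_{1/4},\qquad|\dot\lambda|\leq Ce^{-a/2}D_{1/4},\label{mod-V}\\
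|\dot a+V|+\big|\dot\theta-|\lambda|^2\big|\leq C\|G\|\leq C\big(e^{-a}D_{1/4}^{1/2}+\rho\mu\big)\|w\|_{H^1}.\label{mod-a}
\end{gather}

\subsection{Step 2: Energy estimates up to the vertex}

Coercivity of $B_a$ is lost at $a=0$. We compensate for this loss by showing that a large asymmetric part would push the wave past $a=-\ell$. Fix a small $\rho_0>0$. Let $(T_-,T_+)$ be the maximal interval containing $0$ on which $u\in\mathcal T$, $\rho<\rho_0$, and $a>-\ell$.

\begin{lemma}\label{lem-energy}
If $\delta$ is small, then on $(T_-,T_+)$,
\begin{equation}\label{apriori}
\mu\leq C\ell,\qquad\|r\|_{H^1}^2+B\leq C\delta^2,\qquad|V|+|\dot a|+|\dot\theta-1|+|\dot\mu|\leq C\delta .
\end{equation}
Consequently \eqref{tube} holds, and $a=-\ell$ at each finite endpoint.
\end{lemma}

\begin{proof}
Since $\overline{\Psi(-t)}$ is also a solution, we may assume $t\geq0$. Using $\E w=0$, we expand
$$
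\Lambda(\Psi)=\Lambda(u)+B+O((\rho+\ell)\mu^2),\qquad Q(\Psi)=Q(u)+\mu^2,
$$
where $\Lambda(u)$ and $Q(u)$ are computed on the line. By conservation, $\Lambda(\Psi)=\Lambda(\phi)+O(\delta^2)$ and $Q(\Psi)=Q(\phi)+O(\delta)$. The coercivity estimate on the line \cite{W86} states that, near the orbit of $\phi$,
$$
c\inf_{\vartheta,s}\|u-e^{i\vartheta}\phi_s\|_{H^1}^2\leq\Lambda(u)-\Lambda(\phi)+C(Q(u)-Q(\phi))^2 .
$$
Hence $\|r\|_{H^1}^2+B\leq C(\delta^2+(\rho+\ell)\mu^2)$. By \eqref{garding}, $\rho\leq\|r\|_{H^1}+B^{1/2}+\sqrt6\mu$. Also $\ell\mu^2\leq\delta^2+\mu^3$. Therefore
\begin{equation}\label{energy}
V^2+\|r\|_{H^1}^2+B\leq C(\delta^2+\mu^3),\qquad\rho\leq C(\delta+\mu).
\end{equation}
Equation \eqref{eq-w} and Lemma \ref{lem-coercive} give, almost everywhere,
\begin{equation}\label{mudot}
|\dot\mu|\leq C(\|\im w\|+\rho\mu)\leq C(\delta+\mu^{3/2}).
\end{equation}
At times when $\mu\geq\ell$ we have $B\leq C\mu^3$. If $\rho_0$ is small, Lemma \ref{lem-coercive} and \eqref{mod-V}--\eqref{mod-a} then yield
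\begin{equation}\label{large-mu}
a\leq C\mu,\qquad|V|\leq C\mu^{3/2},\qquad\dot V\geq c\mu^2,\qquad\dot a\leq-V+C\dot V .
\end{equation}

Suppose that $\mu$ first reaches $K\ell$ at time $t_2$, where $K\geq2$. Let $t_1<t_2$ be the last earlier time with $\mu=\ell$. Integrating \eqref{large-mu}, we obtain
$$
-\ell\leq a(t_2)\leq C\ell+C(K\ell)^{3/2}+C\ell^{3/2}(t_2-t_1)-c\int_{t_1}^{t_2}(t_2-t)\mu^2dt,
$$
with constants independent of $K$. The integral is at least $\ell^2(t_2-t_1)^2/2$, so half of it absorbs the preceding term up to $C\ell$. By \eqref{mudot}, $\mu\geq K\ell/2$ on an interval of length $c(K\ell)^{-1/2}$ ending at $t_2$. Thus the integral is also at least $cK\ell$. We get $cK\leq C+CK^{3/2}\ell^{1/2}$, which is false for a large fixed $K$ and small $\delta$.

So $\mu\leq C\ell$. The other bounds in \eqref{apriori} follow from \eqref{energy}, \eqref{mudot}, and \eqref{mod-a}. Lemma \ref{lem-coercive} and \eqref{garding} give \eqref{tube}. In particular $\rho\leq C\ell<\rho_0$, so the interval can end only where $a=-\ell$.
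\end{proof}

\subsection{Step 3: Almost monotonicity of the velocity}

The error in \eqref{mod-V} has a heavier weight than $F$ and cannot be absorbed at a fixed time. The next lemma absorbs it after integration over a time interval of any length.

\begin{lemma}\label{lem-obs}
Let $\kappa\in\{\frac14,\frac18\}$ and let $\delta$ be small. If $[t_1,t_2]\subset[T_-,T_+]$ and $a\leq a_1$ on $[t_1,t_2]$, then
$$
\int_{t_1}^{t_2}D_\kappa\,dt\leq C\Big(\int_{t_1}^{t_2}F\,dt+D_{\kappa/2}(t_1)+D_{\kappa/2}(t_2)\Big),
$$
where $C$ is independent of $t_1$, $t_2$, and $\delta$.
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $\mathcal D^2$. Since $\E v=0$, it suffices to estimate $f=u_j-u_k=v_j-v_k$ for $j,k\geq2$. We extend $f$ to an odd function of $x$. Let $R$ be large. In this proof $C$ does not depend on $R$. For small $\delta$,
$$
\|u_j(t)\|_{H^1(R,\infty)}\leq\varepsilon:=Ce^{-R},\qquad 2\leq j\leq N .
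$$
Take a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. Put
$$
y=\mathbf 1_{[t_1,t_2]}(t)\,\zeta(x)e^{-\kappa x}f,\qquad\mathcal N=\|y\|_{L^2(\R^2)}.
$$
We must show that $\mathcal N\leq C_R\mathcal D$. The weight in $F$ is bounded below on $[1/R,R+1]$, because $0\leq a^+\leq a_1$. Using the Cauchy--Schwarz inequality on $|x|<1/R$ and the embedding $L^1\subset H^{-1}$, we get
\begin{equation}\label{near}
\|h\|_{L^2_tH^{-1}_x}\leq CR^{-1/2}\mathcal N+C_R\mathcal D\qquad\text{whenever }|h|\leq\mathbf 1_{x\leq R+1}|y| .
\end{equation}
A hat denotes the Fourier transform in $t$, with kernel $e^{-i\tau t}$. A tilde denotes the transform in $(t,x)$. We estimate $\widetilde y$ separately outside and inside the box
$$
\mathcal B=\{(\tau,\xi):\ \tau=\lambda^2,\ \lambda\in\mathcal I,\ |\xi|\leq1\},\qquad\mathcal I=[\tfrac34\kappa,\tfrac54\kappa].
$$

\emph{Outside the box.} Since $|if_t+f_{xx}|\leq C(|u_j|^2+|u_k|^2)|f|$, we have
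$$
\big(i\partial_t+(\partial_x+\kappa)^2\big)y=iy(t_1)\boldsymbol\delta_{t_1}-iy(t_2)\boldsymbol\delta_{t_2}+\mathbf 1_{[t_1,t_2]}e^{-\kappa x}[\partial_x^2,\zeta]f+O\big((\mathbf 1_{x\leq R}+\varepsilon)|y|\big),
$$
where $\boldsymbol\delta_{t_l}$ are Dirac masses in time. The commutator term is supported in $-2\leq x\leq-1$ and has norm at most $C\mathcal D$ in $L^2_tH^{-1}_x$. The symbol of the operator is $\sigma=\kappa^2-\tau-\xi^2+2i\kappa\xi$, which vanishes only at $(\kappa^2,0)$. Outside $\mathcal B$ it satisfies $|\sigma|\geq c(1+|\xi|+|\re\sigma|)$. In particular, $\int\mathbf 1_{\mathcal B^c}|\sigma|^{-2}d\tau\leq C$ for every $\xi$, which controls the Dirac masses. With \eqref{near} we obtain
\begin{equation}\label{outside}
\|\widetilde y\|_{L^2(\mathcal B^c)}\leq C(R^{-1/2}+\varepsilon)\mathcal N+C_R\mathcal D .
\end{equation}

\emph{Inside the box.} The zero of $\sigma$ corresponds to the free solution $e^{\kappa x+i\kappa^2t}$, which we exclude by means of the Lax pair. Let $x\geq R$, and let $\lambda$ now be a free parameter with $|\lambda-\kappa|\leq\kappa/2$. Let $m^j,m^k$ be the functions $m^+$ for the potentials $u_j,u_k$. They satisfy $|m-(0,1)|+|m_x|\leq C\varepsilon$. Since $\mathsf X$ and $\mathsf Y$ are traceless, the determinant $W=\det(m^j,m^k)$ obeys
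$$
W_x-\lambda W=\det\big((\mathsf X_j-\mathsf X_k)m^j,m^k\big),\qquad W_t-i\lambda^2W=\det\big((\mathsf Y_j-\mathsf Y_k)m^j,m^k\big).
$$
As $W(+\infty)=0$, the first equation gives $|W(x)|\leq C\int_x^\infty e^{-\lambda(x'-x)}|f(x')|dx'$ for $\lambda\in\mathcal I$. By Young's inequality,
\begin{equation}\label{W-bound}
\|e^{-\kappa x/2}W(t_l)\|_{L^2(R,\infty)}\leq C\mathcal D,\qquad\lambda\in\mathcal I,\quad l=1,2 .
\end{equation}
The second equation has the form
$$
W_t-i\lambda^2W=i(\lambda+\partial_x)f+e_0+\partial_xe_1,\qquad e_1=if(m_2^jm_2^k-1)-i\overline fm_1^jm_1^k .
$$
Both $e_0$ and $e_1$ are holomorphic in $\lambda$ and bounded by $C\varepsilon|f|$. Extend $f,e_0,e_1$ by zero outside $[t_1,t_2]$. For $\lambda\in\mathcal I$, multiply by $e^{-i\lambda^2t}$ and integrate over $[t_1,t_2]$. This gives the global relation
\begin{equation}\label{global}
i(\lambda+\partial_x)\widehat f(\lambda^2,x)=\big[e^{-i\lambda^2t}W\big]_{t_1}^{t_2}-\widehat e_0(\lambda^2,x;\lambda)-\partial_x\widehat e_1(\lambda^2,x;\lambda).
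\end{equation}
We represent the dependence of $\widehat e_l$ on its last argument by Cauchy's formula on the circle $|\lambda'-\kappa|=\kappa/2$. Plancherel's theorem, applied for each fixed $\lambda'$, then yields
\begin{equation}\label{cauchy}
\int_{\mathcal I}|\widehat e_l(\lambda^2,x;\lambda)|^2d\lambda\leq C\sup_{\lambda'}\int_{t_1}^{t_2}|e_l(t,x;\lambda')|^2dt\leq C\varepsilon^2\int_{t_1}^{t_2}|f(t,x)|^2dt .
\end{equation}

Let $\zeta_R=\zeta(\cdot-R-2)$ and $y_R=\zeta_Ry$. Multiply \eqref{global} by $\zeta_Re^{-\kappa x}$. The commutator with $\zeta_R$ is supported in $[R,R+1]$. By \eqref{W-bound} and \eqref{cauchy},
$$
\|(\lambda+\kappa+\partial_x)\widehat y_R(\lambda^2,\cdot)\|_{L^2_\lambda(\mathcal I;H^{-1})}\leq C\varepsilon\mathcal N+C_R\mathcal D .
$$
Since $|\lambda+\kappa+i\xi|\geq\kappa$, the same bound holds for $\|\widetilde y_R\|_{L^2(\mathcal B)}$. The difference $y-y_R$ is covered by \eqref{near}. Together with \eqref{outside}, this gives
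$$
\mathcal N\leq C(R^{-1/2}+e^{-R})\mathcal N+C_R\mathcal D .
$$
It remains to fix $R$ large.
\end{proof}

Integrating \eqref{mod-V}, we find on every interval as in Lemma \ref{lem-obs} that
\begin{equation}\label{monotone}
V(t_2)-V(t_1)\geq(1-C\ell)\int_{t_1}^{t_2}F\,dt-C\ell\big(D_{1/8}(t_1)+D_{1/8}(t_2)\big).
\end{equation}
Since $|V|\leq C\delta$ and $D_\kappa\leq\mu^2\leq C\delta$ for all $\kappa>0$, this bounds $\int F\,dt$ by $C\delta$. A second use of Lemma \ref{lem-obs} gives
\begin{equation}\label{integrable}
\int_{t_1}^{t_2}(F+D_{1/8})\,dt\leq C\delta .
\end{equation}

\subsection{Step 4: The position of the wave}

The differential of $a(u)$ is not localized in space, so \eqref{mod-a} cannot be integrated over very long times. We subtract its nonlocal part.

\begin{lemma}\label{lem-position}
On every interval as in Lemma \ref{lem-obs},
\begin{equation}\label{position}
\Big|a(t_2)-a(t_1)+\int_{t_1}^{t_2}V\,dt\Big|\leq C\delta .
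\end{equation}
\end{lemma}

\begin{proof}
Fix $R$ so large that $u$ and all $u_j$ are small in $H^1(R,\infty)$. Take a real $\varphi\in C_c^\infty(R,R+1)$ with $\int\varphi\,dx=1$. For $\lambda$ near $1$ and $x\geq R$, put $\mathfrak m=m_1^+/m_2^+$ and
$$
\mathcal M(u,\lambda)=\int\varphi\log|m_2^+|\,dx,\qquad\mathcal F(u,\lambda)=\re\int i\varphi\,(\overline u_x-\lambda\overline u)\,\mathfrak m\,dx .
$$
By \eqref{jost-t}, for fixed $\lambda$ the derivative of $\mathcal M$ along the unforced NLS equation is $\mathcal F$. With $\lambda=\lambda(u(t))$, define
$$
a^\sharp=-\frac{\log|b|+\mathcal M(u,\lambda)-\E\mathcal M(u_j,\lambda)}{\re\lambda}.
$$
We have $\log|b|=-a\re\lambda$ and $\E v=0$. Taylor's formula therefore gives $|a^\sharp-a|\leq C\mu^2\leq C\delta$. By \eqref{integrable}, it suffices to prove that
\begin{equation}\label{asharp}
|\dot a^\sharp+V|\leq CD_{1/4}.
\end{equation}

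The relation $\psi^-=b\psi^+$ shows that
$$
\log|b|+\mathcal M(u,\lambda(u))=\int\varphi\log|e^{\lambda x}m_2^-|\,dx .
$$
On the support of $\varphi$, the function $|m_2^-|$ is bounded below, because $a\leq a_1$. There it depends only on $\lambda$ and on $u|_{(-\infty,R+1)}$. By \eqref{dlambda}, the differential of the right side in a direction $h$ supported in $\R^+$ is at most $C\int e^{-x/2}|h|dx$. We take $h=iG$ and use $|G|\leq C|v|^2$. Each $u_j$ solves the unforced equation, and $|\dot\lambda|\leq CD_{1/4}$. Hence
$$
\dot a^\sharp=-V+\frac{\E\mathcal F(u_j,\lambda)-\mathcal F(u,\lambda)}{\re\lambda}+O(D_{1/4}).
$$

The function $\mathfrak m$ solves $\mathfrak m'=\lambda\mathfrak m+u+\overline u\mathfrak m^2$ and vanishes at $+\infty$. Let $\mathfrak m_j$ correspond to $u_j$, and put $d_j=\mathfrak m_j-\mathfrak m$. Then
\begin{align*}
d_j'&=\big(\lambda+\overline u(\mathfrak m_j+\mathfrak m)\big)d_j+v_j+\overline v_j\mathfrak m_j^2,\\
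(\E d)'&=(\lambda+2\overline u\mathfrak m)\,\E d+O(|d|^2+|v|^2).
\end{align*}
For $x\geq R$, the coefficients of $d_j$ and $\E d$ have real part at least $\frac34$. Integration from $+\infty$ gives first $\|e^{-x/4}d\|_{H^1(R,\infty)}^2\leq CD_{1/4}$, and then $|\E d|\leq CD_{1/4}$ on $[R,R+1]$. Finally,
$$
\E\mathcal F(u_j,\lambda)-\mathcal F(u,\lambda)=\re\int i\varphi\Big[(\overline u_x-\lambda\overline u)\,\E d+\E\big((\overline v_j'-\lambda\overline v_j)d_j\big)\Big]dx .
$$
After an integration by parts in the term with $\overline v_j'$, this is $O(D_{1/4})$. Thus \eqref{asharp} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The bound \eqref{tube} and the behavior at the endpoints were proved in Lemma \ref{lem-energy}.

(i) On an interval where $a\leq a_1$, let $V^*(t)$ be the supremum of $V(s)-D_{1/8}(s)$ over all $s\leq t$ in the interval. This function is nondecreasing, and \eqref{monotone} gives $|V-V^*|\leq D_{1/8}$. By \eqref{integrable} and \eqref{position}, $a$ is within $C_1\delta$ of a primitive $a^*$ of $-V^*$, and $a^*$ is concave.

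We claim that
\begin{equation}\label{noreturn}
t_1<t_2,\quad a(t_1)\leq a_1,\quad a(t_2)\leq a(t_1)-3C_1\delta\qquad\Longrightarrow\qquad T_+<\infty .
\end{equation}
By increasing $t_1$, we may assume that $a<a(t_1)$ on $(t_1,t_2]$. Let $(t_1,t_3)\subset(T_-,T_+)$ be the maximal interval with this property. On it, $a^*(t_2)\leq a^*(t_1)-C_1\delta$. Concavity then gives
$$
a(t)\leq a(t_1)-C_1\delta-C_1\delta\,\frac{t-t_2}{t_2-t_1},\qquad t_2\leq t<t_3 .
$$
Hence $t_3=T_+<\infty$. The case $t_1=0$ of \eqref{noreturn} completes the proof of (i).

(ii) Suppose that $T_\pm=\pm\infty$. By \eqref{noreturn} with $t_2=0$, the function $a$ does not take the value $a_1$ at a negative time. By time reversal, it does not take this value at a positive time either. So $a<a_1$ on $\R$, and \eqref{monotone} gives
$$
\frac12\int_{-t}^tF\,ds\leq V(t)-V(-t)+D_{1/8}(t)+D_{1/8}(-t),\qquad t>0 .
$$
By \eqref{integrable} and \eqref{position}, the integral of the right side over $[0,L]$ is bounded uniformly in $L$. The left side is nonnegative and nondecreasing, so it vanishes. Thus $F(0)=0$ and $v_0=0$. This proves the first claim. If $\Psi_0$ is real, then $\Psi(-t)=\overline{\Psi(t)}$ and $T_-=-T_+$, which gives the second.

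(iii) Put $J(t)=\int_0^tF\,ds$. We have $\mu(0)\leq\delta$ and $|\dot\mu|\leq C\delta$, while Lemma \ref{lem-coercive} gives $F\geq c\mu^2-C\delta^2$. If $\mu(t)/\delta$ exceeds a large constant, then $F\geq c\mu(t)^2$ on a subinterval of $[0,t]$ of length $c\mu(t)/\delta$. Hence $\mu^3\leq C(\delta^3+\delta J)$ for all $t\geq0$. By Young's inequality,
\begin{equation}\label{muJ}
\mu^2\leq\epsilon J+C_\epsilon\delta^2\qquad\text{for every }\epsilon>0 .
\end{equation}
As long as $a\leq a_1$, estimate \eqref{monotone} now gives
\begin{equation}\label{lowerV}
V(t)\geq V(0)+(1-C\ell)J(t)-C\ell\delta^2 .
\end{equation}
By \eqref{mod-a} and \eqref{garding}, $\dot a\leq-V+C(\delta^2+\mu^2)$. Combining this with \eqref{initial}, \eqref{muJ}, and \eqref{lowerV}, we get $\dot a\leq-P(\Psi_0)+C\delta^2$. If $P(\Psi_0)\geq2C\delta^2$, then $a$ decreases and never reaches $a_1$. This proves the first claim.

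For the second claim, take $h\in C_c^\infty(\R)$ with $\|h\|_{H^1}=\frac12$ and $P(h)=2c_0>0$. Let $v_0=0$ and
$$
u_0=\phi_{a_0}+\tfrac34ic_0\delta^2\phi_{a_0}'+\delta h(\cdot-x_0).
$$
Recall that $\|\phi'\|^2=\frac23$. As $x_0\to\infty$, we have $P(\Psi_0)\to c_0\delta^2$, whereas \eqref{dlambda} gives $V(u_0)\to-c_0\delta^2+O(\delta^4)$. Since $G=0$, Lemma \ref{lem-ZS} gives $\dot a=-V(u_0)>0$ for large $x_0$. \qed

\section{The threshold between drift and escape}
\label{sec-threshold}

We first show that a receding wave far from the vertex keeps its speed. We then average the force over time windows that are long compared with $1$ and short compared with $1/\delta$. In this section $a_1=a_0+1$.

\subsection{Step 1: A criterion for escape}

\begin{lemma}\label{lem-escape}
There is $C>0$ with the following property. Let $0\leq t_1<T_+$, $a(t_1)\geq1$, and $\sigma:=-V(t_1)>0$. If
$$
\epsilon:=C\delta^2\big(\sigma^{-1}e^{-a(t_1)/2}+\delta\big)<\sigma/2,
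$$
then $T_+=\infty$ and $|\dot a(t)-\sigma|\leq\epsilon$ for all $t\geq t_1$.
\end{lemma}

\begin{proof}
While $a\geq1$ we have $\rho\leq C\delta$. By \eqref{mod-V} and \eqref{mod-a}, $|\dot V|\leq C\delta^2e^{-a/2}$ and $|\dot a+V|\leq C\delta^2(e^{-a}+\delta)$. As long as $\dot a\geq\sigma/2$, integration gives $|\dot a-\sigma|\leq\epsilon$. A continuity argument finishes the proof.
\end{proof}

\subsection{Step 2: Averaging}

Put $I(t)=I_{a(t)}(w(t))$. Fix $s>0$ and consider a window $[t_0,t_0+L]$ with $a(t_0)$ close to $s$. In the next lemma, $o(1)$ denotes a quantity that tends to zero when first $\delta\to0$ and $a(t_0)\to s$, and then $L\to\infty$. The convergence is uniform in $t_0$ and in the data \eqref{ball}.

\begin{lemma}\label{lem-average}
We have
\begin{equation}\label{av-F}
\frac1L\int_{t_0}^{t_0+L}F\,dt=I(t_0)\,\Omega'(s)+o(1)\,\delta^2 .
\end{equation}
If $s<a_\dagger$, then $|\dot I|\leq C\delta^3$ on the window, and
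\begin{equation}\label{av-I}
\frac{I(t_0+L)-I(t_0)}{L}=o(1)\,\delta^3 .
\end{equation}
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$. On the window, $\rho\leq C\delta$. By \eqref{eq-w} and Gronwall's inequality,
\begin{equation}\label{window}
\|w(t)-U_s(t)w(0)\|\leq C_L\big(\delta+|a(0)-s|\big)\delta .
\end{equation}
Let $w^d(t)=U_s(t)\Pi_sw(0)$. By \eqref{rage} and \eqref{window}, for every fixed $\kappa>0$,
\begin{equation}\label{replace}
\frac1L\int_0^L\|e^{-\kappa x}(w-w^d)\|^2dt=o(1)\,\delta^2 .
\end{equation}
If $s\geq a_\dagger$, then $w^d=0$ and $\Omega'(s)=0$, so \eqref{av-F} follows.

Let $s<a_\dagger$ and $\Omega=\Omega(s)$. Define $Z_aw=\langle\re w,q_a\rangle+i\langle\im w,p_a\rangle$ componentwise. Then
$$
w^d=p_s\re z^d+iq_s\im z^d,\qquad z^d(t)=e^{-i\Omega t}Z_sw(0).
$$
By \eqref{HF}, the mean of $F_s(w^d)$ over a period is $\Omega'(s)I_s(w(0))$. This proves \eqref{av-F}.

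For \eqref{av-I}, put $z=Z_{a(t)}w(t)$, so that $I=\E|z_j|^2$. Expanding $\mathcal R$ in \eqref{eq-w}, we find
\begin{equation}\label{eq-z}
\dot z+i\Omega(a)z=\dot a\,(\partial_aZ_a)w+Z_a(i\mathsf Hw)+Z_a(i\mathcal R_2(w))+O(\delta^3).
\end{equation}
Here $\mathcal R_2$ is quadratic in $w$, and $\mathsf Hw=(1-\dot\theta)w+n''(\phi_a)[r,w]$. Since $n$ is a gradient on $\R^2$, the operator $\mathsf H$ is multiplication by a real symmetric $2\times2$ matrix. The right side of \eqref{eq-z} is $O(\delta^2)$, so $|\dot I|\leq C\delta^3$. The functionals $Z_a$ and $\partial_aZ_a$ are exponentially localized. By \eqref{replace}, we may therefore replace $(a,w,z)$ by $(s,w^d,z^d)$ in the mean of $\dot I$, at the cost $o(1)\delta^3$.

The contribution of $\mathcal R_2$ then has the frequencies $\pm\Omega$ and $\pm3\Omega$, so its mean is $O(\delta^3/L)$. The other two terms act on $z_j^d\in\R^2$ by real $2\times2$ matrices, whose traces are
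$$
\dot a\,\partial_s\langle p_s,q_s\rangle=0\qquad\text{and}\qquad\langle\mathsf H_{12}q_s,p_s\rangle-\langle\mathsf H_{21}p_s,q_s\rangle=0 .
$$
Their contribution to $\dot I$ is therefore of the form $\re\big(\omega(t)e^{-2i\Omega t}\,\E z_j^d(0)^2\big)$. Here $\omega(t)$ is a fixed bounded real-linear functional of $(\dot a,\dot\theta-1,r)\in\R^2\times L^2(\R)$. It remains to show that the mean of $\omega(t)e^{-2i\Omega t}$ is $o(1)\delta$.

By \eqref{mod-V} and \eqref{mod-a}, $\dot a$ and $\dot\theta-1$ are constants of size $O(\delta)$ up to errors $O(L\delta^2)$. Their part of the mean is thus $o(1)\delta$. By \eqref{eq-u}, the vector $\mathbf r=(\re r,\im r)$ satisfies, on the line,
$$
\mathbf r_t=\mathcal A\mathbf r-\big(\dot a\,\phi_s',\,(\dot\theta-1)\phi_s\big)+o(1)\,\delta,\qquad\mathcal A=\begin{pmatrix}0&L_-(s)\\-L_+(s)&0\end{pmatrix},
$$
with the error measured in $L^2$. We pair this equation bilinearly with $e^{-2i\Omega t}\mathbf k$, where $\mathbf k\in C_c^\infty(\R;\mathbb C^2)$, and integrate by parts in time. This gives
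\begin{equation}\label{mean-r}
\frac1L\int_0^Le^{-2i\Omega t}\langle\mathbf r,\mathbf h\rangle\,dt=o(1)\,\delta
\end{equation}
for $\mathbf h=(\mathcal A-2i\Omega)^\top\mathbf k$. By Lemma \ref{lem-spectrum}(c), $\mathcal A-2i\Omega$ has no kernel in $L^2(\R)$, so these $\mathbf h$ are dense in $L^2$. Since $\|r\|\leq C\delta$, the bound \eqref{mean-r} holds for every fixed $\mathbf h\in L^2$. This proves \eqref{av-I}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

It suffices to show that every sequence of data with $\delta\to0$ has a subsequence along which the conclusions hold. We may assume that $P_0/\delta\to\mathsf p$ and $I_*/\delta^2\to\iota$. Put $\mathsf p_*=-\sqrt{2\iota(1-\Omega(a_0))}$.

The functions $\tau\mapsto a(\min(\tau/\delta,T))$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a function $\mathsf A$. Let $\tau_*\in(0,\infty]$ be its first zero. On compact subsets of $[0,\tau_*)$ we have $\rho\leq C\delta$. By \eqref{mod-V} and \eqref{mod-a}, the functions $V(\tau/\delta)/\delta$ are uniformly Lipschitz there and converge to $-\mathsf A'$. By \eqref{initial}, $\mathsf A'(0)=-\mathsf p$. On the set where $\mathsf A<a_\dagger$, we may also assume that $I(\tau/\delta)/\delta^2$ converges locally uniformly to a locally Lipschitz function $\mathsf I$.

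Fix $\tau_0<\tau_*$ and apply Lemma \ref{lem-average} with $s=\mathsf A(\tau_0)$ to consecutive windows covering $[\tau_0/\delta,(\tau_0+h)/\delta]$. Let $\delta\to0$, then $h\to0$, then $L\to\infty$. For the right derivatives, we obtain
$$
\mathsf A''=-\mathsf I\,\Omega'(\mathsf A),\quad\mathsf I'=0\quad\text{where }\mathsf A<a_\dagger,\qquad\qquad\mathsf A''=0\quad\text{where }\mathsf A\geq a_\dagger .
$$

Let $a_0<a_\dagger$. Then $\mathsf A$ solves $\mathsf A''=-\iota\Omega'(\mathsf A)$ until it reaches $a_\dagger$. It can do so only with positive speed, because $(a_\dagger,0)$ is an equilibrium of this locally Lipschitz equation. Afterwards $\mathsf A$ is linear. Hence the equation holds on all of $[0,\tau_*)$, and
$$
\tfrac12(\mathsf A')^2-\iota\big(1-\Omega(\mathsf A)\big)=\tfrac12(\mathsf p^2-\mathsf p_*^2).
$$
If $a_0\geq a_\dagger$ and $\mathsf p<0$, then simply $\mathsf A=a_0-\mathsf p\tau$.

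(ii) Here $\mathsf p<\mathsf p_*$. In both cases above, $\mathsf A'=\sqrt{\mathsf p^2-\mathsf p_*^2}>0$ for large $\tau$. The claim follows from Lemma \ref{lem-escape} at $t_1=\tau_1/\delta$, with $\tau_1$ large and fixed.

(i) If $a_0\geq a_\dagger$, then $P_*=0$ and Theorem \ref{thm1}(iii) applies. Let $a_0<a_\dagger$ and $\mathsf p>\mathsf p_*$. If $\mathsf p\leq0$, then $\iota>0$ and $\sup\mathsf A<a_\dagger$, so $\mathsf A'$ becomes negative by \eqref{HF}. If $\mathsf p>0$, it is negative from the start. By concavity, $\tau_*<\infty$ and $\mathsf A'\leq-2c<0$ near $\tau_*$.

Take $\tau_1<\tau_*$ close to $\tau_*$ and put $t_1=\tau_1/\delta$. For $t\geq t_1$, as long as $a\leq a_1$, estimates \eqref{monotone} and \eqref{mod-a} give
$$
\dot a(t)\leq-V(t_1)+C\delta^{4/3}\leq-c\delta .
$$
Hence the solution drifts, and $0\leq\delta T-\tau_1\leq a(t_1)/c$. The solution $A(\tau/\delta)$ of \eqref{newton} converges to $\mathsf A$ in $C^1[0,\tau_1]$, and by concavity it satisfies the same bounds after $t_1$. Letting $\tau_1\to\tau_*$, we find that $\delta T$ and $\delta T_A$ both tend to $\tau_*$, and that $a-A\to0$ uniformly on $[0,\min(T,T_A)]$. \qed

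\subsection{Proof of Theorem \ref{thm3}}

Put $J_t(g)=\int_0^tF_{a_0}(U_{a_0}(s)g)\,ds$.

(i) Fix $L$ with $\beta+J_L(g)>0$. By \eqref{initial} and \eqref{window}, $\delta^{-2}J(L)\to J_L(g)$. By \eqref{lowerV}, we have $V(t)\geq\delta^2(\beta+J_L(g)-o(1))$ for $t\geq L$, as long as $a\leq a_1$. Lemma \ref{lem-position} gives
$$
a(t)\leq a_0+C_L\delta-\delta^2\big(\beta+J_L(g)-o(1)\big)(t-L).
$$
So $a$ never reaches $a_1$, and the solution drifts. Letting $\delta\to0$ and then $L\to\infty$ gives the bound on $T$.

(ii) Fix $s_0\in(a_\dagger,a_0)$ and consider any datum \eqref{ball}. Let $t_1\leq\delta^{-5/2}$ be maximal such that $a\geq s_0$ on $[0,t_1]$. On this interval $\rho\leq C\delta$. Put $y=\chi w$, so that $\|y\|_X^2=\int_0^{t_1}D_{1/4}\,dt$. Duhamel's formula for \eqref{eq-w} reads
$$
w(t)=e^{-i(\theta(t)-\theta(0))}S(t)w(0)+i\int_0^te^{-i(\theta(t)-\theta(s))}S(t-s)\big[\chi M_{a(s)}y+\mathcal R\big](s)\,ds .
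$$
We can write $\mathcal R=\chi h_1+h_2$ with $|h_1|\leq C\delta|y|$ and $|h_2|\leq C(|r|^2+|w|^2)|w|$. By H\"older's inequality,
$$
\|h_2\|_{L^{4/3}_tL^1_x}\leq C\delta^2t_1^{1/2}\|w\|_{L^4_tL^\infty_x}\leq C\delta^{3/4}\|w\|_{L^4_tL^\infty_x}.
$$
Hence \eqref{strichartz} gives $\|w\|_{L^4_tL^\infty_x}\leq C(\delta+\|y\|_X)$. The phase factor in the integral differs from $e^{-i(t-s)}$ by at most $C\min(1,\delta|t-s|)$. Using \eqref{decay} and \eqref{strichartz}, we arrive at
\begin{equation}\label{eq-y}
(1-\mathcal KM_{a(\cdot)})y=e^{-i(\theta(t)-\theta(0))}\chi S(t)w(0)+e,\qquad\|e\|_X\leq C\delta^{1/2}(\delta+\|y\|_X).
\end{equation}
Lemma \ref{lem-volterra} yields $\|y\|_X\leq C\delta$. By \eqref{mod-V} and \eqref{mod-a}, for $t\leq t_1$,
\begin{gather}
V(t)=V(0)+J(t)+O(\ell\delta^2),\qquad J(t)\leq C\delta^2,\label{V-second}\\
\int_0^{t_1}|\dot a+V|\,dt\leq C\big(\delta^2t_1^{1/2}+\delta^3t_1\big)\leq C\delta^{1/2}.\label{a-second}
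\end{gather}

Suppose that $V\leq-c\delta^2$ on $[0,t_1]$. Then \eqref{a-second} shows that $a(t_1)>s_0$. Hence $t_1=\delta^{-5/2}$ and $a(t_1)\geq c\delta^{-1/2}$. By Lemma \ref{lem-escape}, the solution escapes with $\dot a=-V(t_1)+O(\delta^3)$ for $t\geq t_1$. By \eqref{initial} and \eqref{V-second}, this applies whenever $P(\Psi_0)\leq-C\delta^2$ with $C$ large, which proves the last assertion of the theorem.

We now return to the given family. The function $y_0=\chi U_{a_0}(t)g$ solves
$$
(1-\mathcal KM_{a_0})y_0=e^{-it}\chi S(t)g .
$$
By Lemma \ref{lem-volterra} and \eqref{strichartz}, $\|y_0\|_{L^2(0,\infty;L^2)}\leq C\|g\|$. Hence $J_\infty(g)\leq C\|g\|^2$. Subtracting the equation for $y_0$ from \eqref{eq-y} divided by $\delta$, we get
\begin{align*}
(1-\mathcal KM_{a(\cdot)})(\delta^{-1}y-y_0)={}&\chi S(t)\big[e^{-i(\theta(t)-\theta(0))}\delta^{-1}w(0)-e^{-it}g\big]\\
&+\delta^{-1}e+\mathcal K(M_{a(\cdot)}-M_{a_0})y_0 .
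\end{align*}
We have $\delta^{-1}w(0)\to g$ in $L^2$ and $|\theta(t)-\theta(0)-t|+|a(t)-a_0|\leq C\delta(1+t)$. By \eqref{strichartz} and dominated convergence, the right side tends to zero in $X$. By Lemma \ref{lem-volterra}, so does $\delta^{-1}y-y_0$. The form $F_a(w)$ is bounded by $C\|\chi w\|^2$ and is Lipschitz in $a$ in this norm. Therefore \eqref{V-second} becomes
$$
V(t)=\delta^2\big(\beta+J_t(g)+o(1)\big)\qquad\text{uniformly on }[0,t_1].
$$
If $\beta+J_\infty(g)<0$, then $V\leq-c\delta^2$ on $[0,t_1]$. The previous paragraph gives escape with the stated speed. \qed

\section{Conclusion}
\label{sec-conclusion}

Near a spectrally stable shifted state, any asymmetry between the outgoing edges pulls the wave towards the vertex. Theorem \ref{thm1} gives the drift conjectured in \cite{KP2} with no condition on the momentum: a small perturbation can avoid the vertex in both directions of time only if it is symmetric. Theorems \ref{thm2} and \ref{thm3} show that the corresponding statement for forward time alone is false, and they give the asymptotically sharp condition that replaces it.

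Some questions are not settled here. Theorem \ref{thm2} leaves a layer of momenta of width $o(\delta)$ around the threshold. For the families in Theorem \ref{thm3}, this layer shrinks to $o(\delta^2)$ if $a_0>a_\dagger$, whereas for $a_0\leq a_\dagger$ the second-order condition is only shown to be sufficient for drift. We do not claim that the exponent $2/3$ in \eqref{tube} is optimal. Finally, we follow the wave a fixed distance past the vertex, but we do not describe its later splitting between the outgoing edges, which was observed numerically in \cite{KPG}.

\end{document}
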